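# A short proof of Lück approximation in positive characteristic for Artin groups, Artin kernels and graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Hughes and Leary showed, for three families of groups, that homology growth over a skew field equals the Betti number over the Hughes-free division ring. We compute both invariants at once, using a chain map from a free resolution to a finite simplicial chain complex. The proof uses no spectral sequence, no Morse theory and no earlier approximation theorem. It also repairs the top degree for Artin kernels.

## 1. Statement and background

Throughout, $F$ is a skew field and modules are left modules unless stated otherwise. A *residual chain* in a group is a descending sequence of finite-index normal subgroups with trivial intersection.

Let $H$ be locally indicable. A division ring $D\supseteq FH$ generated by $FH$ is *Hughes-free* if, for every finitely generated subgroup $N\rtimes\langle t\rangle\le H$ with $t\ne1$, the powers of $t$ are linearly independent over the division subring $D_N$ generated by $FN$. If such a ring exists, it is unique and is written $\mathcal D_{FH}$. Put $b_m^{\mathcal D}(H)=\dim_{\mathcal D_{FH}}H_m(H;\mathcal D_{FH})$.

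Let $L$ be a finite simplicial complex, with $\varnothing$ counted as a simplex. Write $L-v$ for the subcomplex of simplices not containing the vertex $v$. We consider the following groups $\Gamma$ and numbers $\beta_m$.

1. $\Gamma$ is an Artin group satisfying the $K(\pi,1)$ conjecture. The simplices of $L$ are the sets of standard generators that generate a finite Coxeter group, and $\beta_m=\tilde b_{m-1}(L;F)$.
2. $\Gamma$ is the kernel of an epimorphism $\varphi\colon A\to\mathbb Z$, where $A$ is the right-angled Artin group (RAAG) on the flag complex $L$, and
$$\beta_m=\sum_v|\varphi(v)|\,\tilde b_{m-1}(L-v;F).$$
3. $\Gamma$ is a graph product of nontrivial amenable locally indicable groups $S_v$ over the flag complex $L$, and $\beta_m=\tilde b_{m-1}(L;F)$.

Case 1 includes RAAGs, and so covers $\varphi=0$. Case 3 includes graph products of amenable RFRS groups. Indeed, a nontrivial subgroup of a RFRS group has nontrivial image in the rational abelianisation of the last term of the RFRS chain that contains it.

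**Theorem 1.** *Let $H\le\Gamma$ be a finite-index subgroup of type $\mathrm{FP}_n(F)$, and let $m\le n$.*

*(a) For every residual chain $(H_i)$ in $H$,*
$$\lim_{i\to\infty}\frac{b_m(H_i;F)}{[H:H_i]}=[\Gamma:H]\,\beta_m .$$

*(b) If $\mathcal D_{FH}$ exists, then $b_m^{\mathcal D}(H)=[\Gamma:H]\,\beta_m$.*

For $n=0$, all these numbers are $1$ if $\Gamma$ is trivial and $0$ otherwise. **We therefore assume $n\ge1$.** Then $\Gamma$ is of type $\mathrm{FP}_n(F)$, and both $H$ and $\Gamma$ are finitely generated. In particular, requiring $L$ to be finite loses nothing.

### Commensurable groups

Let $G$ be of type $\mathrm{FP}_n(F)$ and commensurable with $\Gamma$. Choose a common finite-index subgroup $H$ for which $\mathcal D_{FH}$ exists, as is possible whenever $b_m^{\mathcal D}(G)$ is defined. For every residual chain $(G_i)$ in $G$ and every $m\le n$, Theorem 1 gives
$$\lim_{i\to\infty}\frac{b_m(G_i\cap H;F)}{[G:G_i\cap H]}=\frac{b^{\mathcal D}_m(H)}{[G:H]}=b_m^{\mathcal D}(G).$$
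The last equality is the definition when $G$ has torsion, and is [Fi, Lemma 6.3] when $\mathcal D_{FG}$ exists.

This is the main theorem of Fisher, Hughes and Leary [FHL, Theorem B], with their normalisation: an invariant of $G$ is that of $H$ divided by $[G:H]$. They state this convention for groups with torsion and take its consistency with the direct definition as clear. We use it for all $G$.

The intersections with $H$ can be dropped if $G$ embeds in $\Gamma$ with finite index, or if the chain eventually enters $H$. We do not prove that they can be dropped for other chains. Neither does [FHL], whose arguments also pass only to finite covers.

### Previous work

Approximation over $\mathbb Q$ is Lück's theorem [Lü]. Linnell, Lück and Sauer [LLS] treated amenable groups in every characteristic. Davis and Leary [DL] and Davis and Okun [DO] computed $\ell^2$-Betti numbers of Artin groups, graph products and Bestvina–Brady groups.

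Avramidi, Okun and Schreve [AOS] computed the homology growth of RAAGs. Okun and Schreve [OS] extended this, by an equivariant spectral sequence, to residually finite Artin groups satisfying the $K(\pi,1)$ conjecture and to graph products.

The only proof of the whole theorem that we know is that of [FHL]. It runs one spectral sequence for each invariant, one of them with sublinear error terms. It also uses [LLS], [OS], a vanishing theorem of Henneke and Kielak, and the Morse theory of Bux and Gonzalez.

### What is new

* **One exact computation gives both invariants.** This is Proposition 4, which involves no limits. The only estimates in the proof are two elementary counts in Lemma 3. None of the results under "Previous work" is used.
* **The degree $m=n$ is covered for Artin kernels.** In [FHL] this case is deduced from a formula involving vertex links, which fails when $m=n$ (see §5). Replacing the link of $v$ by $L-v$ corrects it.

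Twisted $\ell^2$-Betti numbers of RAAGs are also computed in the recent preprint [TN], and we claim no priority for the value of $\beta_m$ in characteristic zero.

Several ingredients are borrowed. Discarding acyclic pieces goes back to [DL]. The rescaling in §3.2 is familiar for rank-one local systems [PS]. The module $\widehat V$ below is a variant of the rank ultraproduct of [ES]. The first count in Lemma 3 is a Følner argument in the spirit of [LLS], and the second is the sampling argument of Katz and Trevisan [KT].

### Standard facts used

Besides textbook group cohomology [Br], the proof of Theorem 1 uses the following.

* **(F1)** The Salvetti complex $X$ of an Artin group has one $|\sigma|$-cell for each $\sigma\in L$, and the $K(\pi,1)$ conjecture says that $X$ is aspherical. The cells indexed by subsets of $\sigma$ form the Salvetti complex $X_\sigma$ of the spherical Artin group on $\sigma$. For $\sigma\neq\varnothing$, the complex $X_\sigma$ is aspherical and $\pi_1X_\sigma$ has a central element that is a nonempty positive word [De, Pa].
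* **(F2)** In case 3, let $X_v$ be a one-vertex $K(S_v,1)$ and put $X_\sigma=\prod_{v\in\sigma}X_v$. Then $X=\bigcup_{\sigma\in L}X_\sigma\subseteq\prod_vX_v$ is a $K(\Gamma,1)$ [St, Theorem 1.1].
* **(F3)** If $S$ is locally indicable, then $FS$ is a domain [Hi]. If $S$ is amenable and $FS$ is a domain, then $FS$ is an Ore domain [Ta]. Its division ring of fractions is therefore flat over it on both sides.
* **(F4)** Subgroups of RAAGs have Hughes-free division rings [J, Corollary 1.3].

## 2. Generic modules

In case 2, call a vertex $v$ *living* if $\varphi(v)\ne0$. For such $v$, call each coset $a\langle v\rangle\subseteq A$ a *line of type $v$*. The group $\Gamma$ acts freely on the set of lines of type $v$, with $|\varphi(v)|$ orbits. Two distinct lines share at most one point.

**Definition.** An $F\Gamma$-module $M$ is *generic* if it satisfies (G1) and, in case 2, also (G2).

* **(G1)** If $S\le\Gamma$ is amenable and $FS$ is a domain, then every nonzero $r\in FS$ acts bijectively on $M$.
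* **(G2)** If $x$ is a $\Gamma$-equivariant function from lines to $M$, and $\sum_{\ell\ni a}x(\ell)=0$ for every $a\in A$, then $x=0$.

By (G1), $g-1$ acts bijectively whenever $g\in\Gamma$ has infinite order. Each of our two invariants comes from a generic module.

### 2.1 The division ring

**Lemma 2.** *If $D=\mathcal D_{FH}$ exists, then $M_D=\operatorname{Hom}_{FH}(F\Gamma,D)\cong F\Gamma\otimes_{FH}D$ is generic.*

*Proof.* (G1). By Mackey's formula, the $FS$-module $M_D$ is a direct sum of modules $FS\otimes_{FT}D$, where $T\le S$ and $FT$ acts through an embedding in $D$. By (F3), $D$ is flat over $FT$. Left multiplication by $r$ is injective on $FS$, hence on $M_D$. It is an endomorphism of a finite-dimensional right $D$-space, so it is bijective.

(G2). By adjunction, it suffices to treat an $H$-equivariant function $x$ with values in $D$. Fix a living vertex $v$, and let $\chi\colon A\to\mathbb Z$ be the exponent sum of $v$. There is a function $\deg\colon D\to\mathbb Z\cup\{-\infty\}$, equal to $-\infty$ only at $0$, such that
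$$\deg(y\pm z)\le\max(\deg y,\deg z),\qquad \deg(hy)=\chi(h)+\deg y\quad(h\in H).$$
If $\chi|_H=0$, take $\deg=0$ on $D\setminus\{0\}$. Otherwise write $H=N\rtimes\langle t\rangle$ with $N=\ker\chi|_H$ and $\chi(t)>0$. By Hughes-freeness, $D$ is the ring of fractions of the skew Laurent polynomial ring $D_N[t^{\pm1}]$. Take $\chi(t)$ times the degree in $t$.

The function $\chi$ is constant on each line $\ell'$ not of type $v$. For these lines, $\deg x(\ell')-\chi(\ell')$ depends only on the $H$-orbit of $\ell'$, so it is bounded above by some $c$.

Now let $\ell$ have type $v$. The relation at $a\in\ell$ gives $\deg x(\ell)\le\chi(a)+c$. Since $\chi$ takes every integer value on $\ell$, we get $x(\ell)=0$. ∎

### 2.2 The residual chain

Given $(H_i)$, put $\Omega_i=\Gamma/H_i$, $d_i=|\Omega_i|$ and $V_i=F[\Omega_i]$. Each $V_i$ is an $(F\Gamma,F)$-bimodule. Whether $g$ fixes $\gamma H_i$ depends only on the coset $\gamma H$, and there are finitely many such cosets. Hence:

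$(*)$ Each $g\ne1$ acts on $\Omega_i$ without fixed points for all large $i$.

For a sequence $Y=(Y_i)$ of right $F$-vector spaces, define the abelian group
$$\widehat Y=\prod_i\operatorname{Hom}_F(F^{d_i},Y_i)\Big/\{(f_i):\operatorname{rank}f_i=o(d_i)\}.$$
This is an additive functor of $Y$. It is exact, because short exact sequences of vector spaces split. Also $\widehat Y=0$ if and only if $\dim Y_i=o(d_i)$. Hence:

$(**)$ Linear maps $Y_i\to Z_i$ induce a bijection $\widehat Y\to\widehat Z$ if and only if their kernels and cokernels have dimension $o(d_i)$.

By functoriality, $\widehat V$ is an $F\Gamma$-module.

**Lemma 3.** *The module $\widehat V$ is generic.*

*Proof.* (G1). By $(**)$, it suffices to show that $\dim(rV_i)/d_i\to1$. Let $\Phi\subseteq S$ be finite and nonempty, and put $\Phi'=\operatorname{supp}(r)\Phi$. By $(*)$, for large $i$ the map $g\mapsto g\omega$ is injective on $\Phi'$ for every $\omega\in\Omega_i$.

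Choose $B\subseteq\Omega_i$ with $|B|=\dim rV_i$ such that vectors in $rV_i$ are determined by their coordinates in $B$. Since $FS$ is a domain, the subspace $rF[\Phi]\omega\subseteq rV_i$ has dimension $|\Phi|$. It is supported on $\Phi'\omega$, so $|B\cap\Phi'\omega|\ge|\Phi|$. Summing over $\omega$ gives
$$|\Phi'|\,|B|\ge|\Phi|\,d_i .$$
By amenability, $|\Phi|/|\Phi'|$ can be taken arbitrarily close to $1$.

(G2). Let $\ell_1,\dots,\ell_s$ represent the orbits of lines, and fix $\varepsilon>0$. Choose $\delta\in(0,1)$ and then an integer $J$ such that
$$s\big(\delta+(1-\delta^s)^J\big)<\varepsilon.$$
Mark $J$ points on each $\ell_k$. Let $Y_i\subseteq V_i^s$ be the space of equivariant functions $y$ from lines to $V_i$ that satisfy $\sum_{\ell\ni a}y(\ell)=0$ at all marked points $a$.

Such a function has $sd_i$ coordinates $y(\ell)_\omega$, indexed by the $\Gamma$-orbits of pairs $(\ell,\omega)$. Each marked point $a\in\ell_k$ expresses $y(\ell_k)_\omega$ in terms of the coordinates $y(\ell')_\omega$, where $\ell'$ runs over the other lines through $a$. Different points of $\ell_k$ involve different lines $\ell'$. By $(*)$, for large $i$ these finitely many lines give different coordinates. So on $Y_i$, every coordinate is determined by each of $J$ pairwise disjoint sets of at most $s$ coordinates.

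Select each coordinate independently with probability $\delta$. Then add every coordinate none of whose $J$ sets was wholly selected. The resulting coordinates determine the elements of $Y_i$, and their expected number is at most $sd_i(\delta+(1-\delta^s)^J)$. Thus $\dim Y_i<\varepsilon d_i$ for large $i$.

Now let $x$ be as in (G2), regarded as an element of $\widehat V^{\,s}=\widehat{V^s}$. It satisfies the finitely many marked relations, so by exactness it lies in $\widehat Y$. Every representative of $x$ therefore has rank at most $\varepsilon d_i+o(d_i)$. As $\varepsilon$ was arbitrary, $x=0$. ∎

## 3. The comparison map

**Proposition 4.** *There are a free resolution $P$ of $F$ over $F\Gamma$, a finite complex $C$ of finitely generated free abelian groups with $b_m(C;F)=\beta_m$, and a chain map $\psi\colon P\to F\Gamma\otimes_{\mathbb Z}C$, such that*
$$\psi^*\colon H^m(C;M)\to H^m(\Gamma;M)$$
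*is bijective for every generic $M$ and every $m\le n$.*

For a simplicial complex $K$, let $C(K)$ be its augmented integral chain complex, with the simplex $[\sigma]$ placed in degree $|\sigma|$. Then $b_m(C(K);F)=\tilde b_{m-1}(K;F)$. If $K$ is a nonempty simplex, then $C(K)$ is contractible.

### 3.1 Artin groups and graph products

Take $X=\bigcup_\sigma X_\sigma$ from (F1) or (F2). In both cases $X_\varnothing$ is the only vertex, and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. Let $M$ be generic. We first show that
$$H^*(X_\sigma;M)=0\qquad\text{for }\sigma\ne\varnothing.\tag{1}$$

In case 1, let $z$ be the central element from (F1). It has infinite order in $\Gamma$, as one sees by sending every generator to $1\in\mathbb Z$. So $z-1$ is an automorphism of the $\pi_1X_\sigma$-module $M$. Since $z$ is central, this automorphism induces zero on cohomology, which proves (1).

In case 3, let $S=\prod_{v\in\sigma}S_v\le\Gamma$. By (F3), $FS$ has a flat division ring of fractions $Q$. By (G1), $M$ is a $Q$-vector space. Since $S\neq1$, we have $Q\otimes_{FS}F=0$. Therefore $H^*(S;M)=\operatorname{Ext}_Q^*(Q\otimes_{FS}F,M)=0$.

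Let $P$ be the cellular chain complex, over $F$, of the universal cover of $X$, and let $C=C(L)$. For each cell $e$ of $X$, choose a lift, and let $\sigma(e)$ be the least $\sigma$ with $e\subseteq X_\sigma$.

Let $\psi$ send the vertex to $1\otimes[\varnothing]$. For the other cells, in order of dimension, choose
$$\psi(e)\in F\Gamma\otimes C(\sigma(e))\quad\text{with}\quad\partial\psi(e)=\psi(\partial e).$$
This is possible because $C(\sigma(e))$ is contractible.

For a subcomplex $K\subseteq L$, let $P_K$ be the $F\Gamma$-span of the cells with $\sigma(e)\in K$. We claim that $\psi\colon P_K\to F\Gamma\otimes C(K)$ induces an isomorphism on cohomology with coefficients in $M$. Induct on the number of simplices of $K$.

* If $K=\{\varnothing\}$, the map is an isomorphism of complexes.
* If $K$ is a nonempty simplex, both sides have zero cohomology, by (1).
* Otherwise $K$ is a union of two proper subcomplexes. Apply the five lemma to the Mayer–Vietoris sequences.

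Taking $K=L$ proves Proposition 4 in cases 1 and 3. ∎

### 3.2 Artin kernels

**The map.** Let $P$ be the chain complex, over $F$, of the universal cover of the Salvetti complex of $A$. It has an $FA$-basis $(e_\sigma)_{\sigma\in L}$, and
$$\partial e_\sigma=\sum_{v\in\sigma}\pm(v-1)\,e_{\sigma\setminus v},$$
with the same signs as in $C(L)$. It is a free resolution of $F$ over $FA$, hence over $F\Gamma$.

Put $p_\sigma=\prod_{v\in\sigma}(v-1)$; the factors commute. Then $e_\sigma\mapsto p_\sigma\otimes[\sigma]$ is a chain map $P\to FA\otimes C(L)$. The projection $FA\to F[A/\langle v\rangle]$ kills $p_\sigma$ whenever $v\in\sigma$. So we obtain a chain map
$$\psi\colon P\to\bigoplus_{v\text{ living}}F[A/\langle v\rangle]\otimes C(L-v)\;\cong\;F\Gamma\otimes C,\qquad C=\bigoplus_vC(L-v)^{\oplus|\varphi(v)|}.$$

Let $M$ be generic. Let $W$ be the space of $\Gamma$-equivariant functions $A\to M$, with $A$ acting by $(af)(b)=f(ba)$. Write $W^v$ for the subspace fixed by $v$. The complex $\operatorname{Hom}_{F\Gamma}(P,M)$ has one copy of $W$ for each simplex. The first chain map above induces
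$$\mu\colon\operatorname{Hom}(C(L),W)\to\operatorname{Hom}_{F\Gamma}(P,M),\qquad(\mu f)_\sigma=p_\sigma f_\sigma .$$

**Step 1: $p_\sigma$ is surjective on $W$.** Let $1\neq g\in\Gamma$. Then $((g-1)f)(b)=(bgb^{-1}-1)f(b)$. Since $W$ is a product of copies of $M$ indexed by coset representatives $b$, and $\Gamma$ is torsion-free, (G1) shows that $g-1$ is bijective on $W$. In particular, if $v$ is not living, then $v-1$ is bijective and $W^v=0$.

If $v$ is living, the equation $f(bv)-f(b)=f'(b)$ can be solved for $f$ along one line in each orbit of lines of type $v$, and the solution extended equivariantly. So $v-1$ is surjective. Its kernel $W^v\cong M^{|\varphi(v)|}$ is the space of equivariant functions on lines of type $v$.

**Step 2: $\ker p_\sigma=\sum_{v\in\sigma}W^v$.** We first check that $(u-1)W^v=W^v$ for adjacent vertices $u,v$. We may assume that $v$ is living. Then $g=u^{\varphi(v)}v^{-\varphi(u)}$ is a nontrivial element of $\Gamma$ commuting with $v$, so $g-1$ is bijective on $W^v$. There it acts as $u^{\varphi(v)}-1$, which is a multiple of $u-1$ in $\mathbb Z[u^{\pm1}]$. This proves the equality.

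Now induct on $|\sigma|$, the case $\sigma=\varnothing$ being trivial. Suppose $p_\sigma f=0$, and pick $u\in\sigma$. By induction, $(u-1)f$ lies in $U=\sum_{v\in\sigma\setminus u}W^v$. Since $U=(u-1)U$, we get $f\in U+W^u$. The reverse inclusion is clear.

**Step 3: the complex splits.** Condition (G2) says exactly that the sum of all the $W^v$ is direct. Choose a complement, so that $W=W_0\oplus\bigoplus_vW^v$.

By Steps 1 and 2, $\mu$ is surjective, and its kernel is the direct sum over $v$ of the $W^v$-valued cochains that vanish on $L-v$. Therefore
$$\operatorname{Hom}_{F\Gamma}(P,M)\;\cong\;\operatorname{Hom}(C(L),W_0)\ \oplus\ \bigoplus_v\operatorname{Hom}(C(L-v),W^v).\tag{2}$$
The second summand is $\operatorname{Hom}(C,M)$. By construction, its inclusion is the map induced by $\psi$.

**Step 4: the first summand has no cohomology in degrees $m\le n$.** Its cohomology in degree $m$ is a sum of $\tilde b_{m-1}(L;F)$ copies of $W_0$. To see that this number is zero, apply (2) to $M=D=\mathcal D_{F\Gamma}$. This module exists by (F4), and is generic by Lemma 2 with $H=\Gamma$.

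In this case $W$ is an infinite-dimensional right $D$-space and each $W^v$ is finite-dimensional. So we may take $W_0$ to be an infinite-dimensional $D$-subspace. But $H^m(\Gamma;D)$ is finite-dimensional, because $\Gamma$ is of type $\mathrm{FP}_n(F)$. Hence
$$\tilde b_{m-1}(L;F)=0\qquad\text{for }m\le n.\tag{3}$$
Together, (2) and (3) prove Proposition 4 in case 2. ∎

## 4. Proof of Theorem 1

Over a skew field, cohomology is dual to homology, so we may compute all Betti numbers in cohomology.

**(b)** Put $D=\mathcal D_{FH}$. Shapiro's lemma, Lemma 2 and Proposition 4 give isomorphisms of right $D$-spaces
$$H^m(H;D)\cong H^m(\Gamma;M_D)\cong H^m(C;M_D).$$
The last space has dimension $\beta_m\dim_DM_D=\beta_m[\Gamma:H]$.

**(a)** For an $F\Gamma$-module $E$, evaluation at the elements of $E$ defines a natural map
$$\theta\colon\big(\operatorname{Hom}_{F\Gamma}(E,V_i)\big)^{\wedge}\to\operatorname{Hom}_{F\Gamma}(E,\widehat V).$$
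It is bijective when $E$ is finitely generated and free. Since $Y\mapsto\widehat Y$ is exact, we get a commutative square
$$\begin{array}{ccc}
\big(H^m(C;V_i)\big)^{\wedge}&\xrightarrow{\ \psi^*\ }&\big(H^m(\Gamma;V_i)\big)^{\wedge}\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^m(C;\widehat V)&\xrightarrow{\ \psi^*\ }&H^m(\Gamma;\widehat V).
\end{array}$$

The left map is bijective, since $F\Gamma\otimes C$ is finitely generated and free. The bottom map is bijective by Lemma 3 and Proposition 4.

The right map is injective. Indeed, by naturality it can be computed from any free resolution, so choose one that is finitely generated in degrees at most $n$. Then $\theta$ is a cochain map that is bijective in degrees at most $n$. Such a map is injective on $H^m$ for $m\le n$.

It follows that the top map is bijective. By Shapiro's lemma and $(**)$,
$$b_m(H_i;F)=\dim H^m(\Gamma;V_i)=\dim H^m(C;V_i)+o(d_i)=\beta_md_i+o(d_i).$$
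Since $d_i=[\Gamma:H][H:H_i]$, this proves (a). ∎

## 5. The link formula

In case 2, Theorem C of [FHL] gives the common value of the two invariants of $\Gamma$, for $m\le n$, as
$$\sum_v|\varphi(v)|\,\tilde b_{m-1}(\operatorname{lk}v;F).$$

For $m<n$ this equals $\beta_m$. Indeed, $\tilde H_m(L;F)=\tilde H_{m-1}(L;F)=0$ by (3). The Mayer–Vietoris sequence of $L=(L-v)\cup\operatorname{st}v$ then gives $\tilde H_{m-1}(\operatorname{lk}v;F)\cong\tilde H_{m-1}(L-v;F)$.

For $m=n$ the link formula can fail. Let $L$ be a $4$-cycle, let $\varphi$ send every vertex to $1$, and take $m=n=1$. The link formula gives $4$. But $\Gamma$ is generated by four elements, one for each edge [DiL]. A subgroup of index $d$ therefore needs at most $3d+1$ generators, so the limit is at most $3$. Each $L-v$ is contractible, so by Theorem 1 the true value is $0$.
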